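\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\adjug}{\operatorname{adj}}

\title{A short proof of the Ferrers bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ho's theorem, conjectured by Ehrenborg, that the
number of spanning trees of a connected bipartite graph is at most the product
of its degrees divided by the product of the sizes of its parts, with equality
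exactly for Ferrers graphs. The proof makes a matrix of Klee and Stamps
triangular, one entry at a time.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite simple bipartite graph~$G$ with nonempty parts~$X$ and~$Y$
of sizes~$m$ and~$n$. Denote its number of spanning trees by~$\tau(G)$, and the
neighborhood of a vertex~$v$ by~$N(v)$. The graph is a \emph{Ferrers graph} if
there are enumerations $x_1,\dots,x_m$ of~$X$ and $y_1,\dots,y_n$ of~$Y$, and
integers $m=\lambda_1\ge\dots\ge\lambda_n\ge1$, such that
$N(y_j)=\{x_1,\dots,x_{\lambda_j}\}$ for all~$j$. When $G$ is connected, this
amounts to asking for an enumeration of~$X$ with
\begin{equation}\label{eq:chain}
N(x_1)\supseteq N(x_2)\supseteq\dots\supseteq N(x_m).
\end{equation}
Indeed, condition~\eqref{eq:chain} says that each $N(y)$ is an initial segment
of~$X$. In the absence of isolated vertices, these segments are nonempty and
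one of them contains~$x_m$.

The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Ho~\cite{Ho}]\label{thm:main}
Every connected bipartite graph~$G$ with parts of sizes $m,n\ge1$ satisfies
\begin{equation}\label{eq:main}
\tau(G)\le\frac1{mn}\prod_{v\in V(G)}\deg(v),
\end{equation}
and the two sides are equal if and only if $G$ is a Ferrers graph.
\end{theorem}

\subsection*{Earlier work}
That Ferrers graphs attain equality is a theorem of Ehrenborg and
van~Willigenburg~\cite{EVW}. Of its later proofs, the one that matters here is
that of Klee and Stamps~\cite{KS}. For any connected bipartite graph, they
expressed $\tau(G)$ through the determinant of a nonsymmetric $m\times m$
matrix~$S$, and they observed that $S$ is triangular for Ferrers graphs. Their
matrix is our starting point.

Inequality~\eqref{eq:main} was conjectured by Ehrenborg in 2006;
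see~\cite{Slone}. Bozkurt~\cite{Bozkurt} obtained it with $|E(G)|$ in place
of~$mn$, and Volkova~\cite{Volkova} settled the case in which the degrees in
one part are all equal. Other partial results are surveyed in~\cite{Ho}.
Klee, Narayanan, and Sauermann~\cite{KNS} proved an analogue for arbitrary
simple graphs, to which we return in Section~\ref{sec:further}.

Ho~\cite{Ho} proved Theorem~\ref{thm:main} in 2026. That proof replaces~$S$ by
a symmetric matrix, writes this matrix as a sum of orthogonal projections, and
establishes a formula for the trace of a product of two such projections. The
formula gives the diagonal of the matrix in a special orthonormal basis.
Hadamard's inequality, a summation by parts, and the inequality of arithmetic
and geometric means then finish the argument. A second ending, also
in~\cite{Ho}, uses the inequalities of Ky~Fan and Karamata. We know of no other
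proof.

Our argument shares with Ho's only the opening reduction, which in both cases
comes from Klee and Stamps. All the later steps listed above are replaced by
Lemma~\ref{lem:step}, whose proof evaluates one nonnegative quadratic form at
one vector. The lemma also settles the case of equality. The estimate inside it
is a weighted version of a lower bound for effective resistance due to
Coppersmith, Feige, and Shearer~\cite{CFS}. What we believe to be new is the
use of this estimate to deform~$S$ monotonically into a triangular matrix.

\subsection*{Outline of the proof}
Section~\ref{sec:reduction} rederives the formula of Klee and Stamps, which
turns inequality~\eqref{eq:main} into
\[
\frac{\det S}{S_{11}S_{22}\cdots S_{mm}}\le1.
\]
In Section~\ref{sec:step} we take a positive entry $t=S_{ij}$ below the
diagonal, subtract~$t$ from $S_{ij}$ and~$S_{ji}$, and add~$t$ to $S_{ii}$
and~$S_{jj}$. This strictly increases the ratio. After finitely many such steps
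the matrix is triangular, and the ratio is~$1$. In Section~\ref{sec:proof} we
conclude by noting that no step is needed exactly when $G$ is a Ferrers graph.
Section~\ref{sec:further} contains remarks on which the proof does not depend.

\section{Reduction to a nonsymmetric determinant}\label{sec:reduction}

Let $G$ be as in Theorem~\ref{thm:main}, with $X=\{x_1,\dots,x_m\}$. Its
Laplacian matrix is
\[
\cL=\begin{pmatrix}A&-B\\-B^\top&C\end{pmatrix},
\]
where $A$ and~$C$ are the diagonal matrices of the degrees in~$X$ and in~$Y$,
and $B$ is the $m\times n$ zero-one matrix recording the edges. Since $G$ is
connected, $C$ is invertible. The symbol~$\one$ stands for a column of ones of
the appropriate length, and $e_1,\dots,e_m$ is the standard basis of~$\RR^m$.

We need three textbook facts. Kirchhoff's matrix-tree theorem
\cite[Section~13.2]{GR} gives the adjugate of~$\cL$ as
$\adjug(\cL)=\tau(G)\one\one^\top$. The matrix determinant lemma and Schur's
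formula \cite[Section~0.8.5]{HJ} are the identities
\begin{align}
\det(M+uv^\top)&=\det M+v^\top\adjug(M)\,u,\label{eq:rank-one}\\
\det\begin{pmatrix}M&P\\Q&D\end{pmatrix}
&=\det D\,\det(M-PD^{-1}Q),\label{eq:schur}
\end{align}
valid for square~$M$ and invertible~$D$. If $M$ is invertible, the right side
of identity~\eqref{eq:rank-one} equals $(1+v^\top M^{-1}u)\det M$.

Define
\begin{equation}\label{eq:def-S}
L=A-BC^{-1}B^\top,\qquad w=BC^{-1}\one,\qquad S=L+w\one^\top.
\end{equation}
Thus $w_i=\sum_{y\in N(x_i)}1/\deg(y)>0$. Parts (a) and~(b) of the next
proposition are \cite[Proposition~4]{KS}, and we include their proof. Part~(c)
is standard.

\begin{proposition}\label{prop:reduction}
The matrices in equation~\eqref{eq:def-S} have the following properties.
\begin{enumerate}
\item[\textup{(a)}] $mn\,\tau(G)=\det S\cdot\prod_{y\in Y}\deg(y)$.
\item[\textup{(b)}] $S_{ii}=\deg(x_i)$, and
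$S_{ij}=\sum_{y\in N(x_i)\setminus N(x_j)}1/\deg(y)$ for $i\ne j$.
\item[\textup{(c)}] $L$ is symmetric and positive semidefinite, and $L\one=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\chi_X,\chi_Y\in\RR^{m+n}$ be the indicator vectors of the parts.
As $\det\cL=0$, the matrix-tree theorem and identities \eqref{eq:rank-one}
and~\eqref{eq:schur} give
\[
mn\,\tau(G)=\det(\cL+\chi_Y\chi_X^\top)
=\det\begin{pmatrix}A&-B\\\one\one^\top-B^\top&C\end{pmatrix}
=\det C\,\det S.
\]

(b) The $(i,j)$ entry of $BC^{-1}B^\top$ is
$\sum_{y\in N(x_i)\cap N(x_j)}1/\deg(y)$, and $S_{ij}$ is obtained by
subtracting this sum from $A_{ij}+w_i$.

(c) Symmetry is clear. From $B^\top\one=C\one$ and $B\one=A\one$ we get
$L\one=0$. For $u\in\RR^m$, the Cauchy--Schwarz inequality gives
\[
u^\top Lu=\sum_{y\in Y}\biggl(\,\sum_{x_i\in N(y)}u_i^2
-\frac1{\deg(y)}\Bigl(\sum_{x_i\in N(y)}u_i\Bigr)^2\biggr)\ge0.\qedhere
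\]
\end{proof}

\section{Clearing the entries below the diagonal}\label{sec:step}

In this section $S$, $L$, and~$w$ need not come from a graph.

\begin{definition}
A real $m\times m$ matrix~$S$ is \emph{admissible} if $\det S>0$, its entries
below the diagonal are nonnegative, and $S=L+w\one^\top$, where $L$ is
symmetric and positive semidefinite, $L\one=0$, and $w_1\ge\dots\ge w_m>0$.
Such a matrix has $S_{ii}=L_{ii}+w_i>0$, so we may define
\[
\rho(S)=\frac{\det S}{S_{11}S_{22}\cdots S_{mm}}.
\]
\end{definition}

\begin{lemma}\label{lem:step}
Let $S$ be admissible, and suppose that $t=S_{ij}>0$ for some $i>j$. Put
$b=e_i-e_j$. Then $S'=S+tbb^\top$ is admissible, it has one fewer nonzero entry
below the diagonal than~$S$, and $\rho(S')>\rho(S)$.
\end{lemma}

\begin{proof}
Write $p=S_{ii}$ and $q=S_{jj}$, and let $z=S^{-1}b$, so that
$Lz+(\one^\top z)w=b$. The vectors $Lz$ and~$b$ have coordinate sum zero, while
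$w$ does not. Hence $\one^\top z=0$ and $Lz=b$. For every $u\in\RR^m$ we
therefore have
\begin{equation}\label{eq:square}
0\le(z-u)^\top L(z-u)=b^\top z-2b^\top u+u^\top Lu.
\end{equation}
Take $u=e_i/p-e_j/q$, for which $b^\top u=1/p+1/q$. Since $L_{ii}=p-w_i$,
$L_{ij}=t-w_i$, and $L_{jj}=q-w_j\le q-w_i$, we have
\[
u^\top Lu\le\frac{p-w_i}{p^2}-\frac{2(t-w_i)}{pq}+\frac{q-w_i}{q^2}
=\frac1p+\frac1q-\frac{2t}{pq}-w_i\Bigl(\frac1p-\frac1q\Bigr)^2.
\]
As $w_i>0$, inequality~\eqref{eq:square} yields
\begin{equation}\label{eq:resistance}
b^\top z\ge\frac1p+\frac1q+\frac{2t}{pq}.
\end{equation}
By identity~\eqref{eq:rank-one}, it follows that
\[
\frac{\det S'}{\det S}=1+t\,b^\top z
\ge1+\frac tp+\frac tq+\frac{2t^2}{pq}>\frac{(p+t)(q+t)}{pq}.
\]
On the diagonal, passing from $S$ to~$S'$ replaces $p$ and~$q$ by $p+t$
and~$q+t$ and changes nothing else. Hence $\det S'>0$ and $\rho(S')>\rho(S)$.
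Below the diagonal, the only change is that the $(i,j)$ entry becomes zero.
Finally, $S'=(L+tbb^\top)+w\one^\top$, and $L+tbb^\top$ is a symmetric positive
semidefinite matrix that annihilates~$\one$. So $S'$ is admissible.
\end{proof}

\begin{corollary}\label{cor:det}
Every admissible matrix~$S$ satisfies $\rho(S)\le1$, with equality if and only
if $S$ is upper triangular.
\end{corollary}

\begin{proof}
If $S$ is upper triangular, then $\rho(S)=1$. Otherwise, repeated use of
Lemma~\ref{lem:step} leads to an upper triangular admissible matrix~$T$ with
$\rho(S)<\rho(T)=1$.
\end{proof}

\begin{example}
The path $y_1x_1y_2x_2y_3x_3$ has $w=(\frac32,1,\frac12)^\top$. Its matrix~$S$
becomes triangular in two steps, each with $t=\frac12$:
\[
\frac12\begin{pmatrix}4&2&3\\1&4&1\\1&0&2\end{pmatrix}
\longrightarrow
\frac12\begin{pmatrix}5&1&3\\0&5&1\\1&0&2\end{pmatrix}
\longrightarrow
\frac12\begin{pmatrix}6&1&2\\0&5&1\\0&0&3\end{pmatrix}.
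\]
The successive values of~$\rho$ are $\frac9{16}$, $\frac{18}{25}$, and~$1$. The
first is the quotient of the two sides of inequality~\eqref{eq:main}, which
here are $1$ and~$\frac{16}9$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $w$ and~$S$ by equation~\eqref{eq:def-S}, with $X$ enumerated so that
$w_1\ge\dots\ge w_m$. Since $\tau(G)>0$, Proposition~\ref{prop:reduction} shows
that $S$ is admissible and that
\[
\frac{mn\,\tau(G)}{\prod_{v\in V(G)}\deg(v)}=\rho(S).
\]
Corollary~\ref{cor:det} now gives inequality~\eqref{eq:main}, with equality if
and only if $S_{ij}=0$ for all $i>j$. By Proposition~\ref{prop:reduction}(b),
this happens exactly when our enumeration satisfies condition~\eqref{eq:chain}.

If it does, then $G$ is a Ferrers graph. Conversely, in a Ferrers graph the
sets~$N(x_i)$ form a chain, and $N(x_i)\supsetneq N(x_j)$ implies $w_i>w_j$
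and hence $i<j$. So our enumeration satisfies condition~\eqref{eq:chain}.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Effective resistance}
The matrix~$L$ of equation~\eqref{eq:def-S} is the Laplacian of an electrical
network on~$X$, in which $x_i$ and~$x_j$ are joined by the conductance
\[
\sum_{y\in N(x_i)\cap N(x_j)}\frac1{\deg(y)}\le\min(w_i,w_j).
\]
Lemma~\ref{lem:step} raises one conductance to this upper limit while keeping
$w$ fixed. The number $b^\top z$ is the effective resistance between $x_i$
and~$x_j$, and inequality~\eqref{eq:square} is Dirichlet's principle. The
derivation of inequality~\eqref{eq:resistance} is also valid for $t=0$. If $L$
is the Laplacian of a connected simple graph and $w=\one$, it then says that
the resistance between adjacent vertices of degrees $d$ and~$d'$ is at least
$1/(d+1)+1/(d'+1)$. This is the bound of~\cite{CFS} mentioned in the
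introduction.

\subsection{Weighted graphs}
Corollary~\ref{cor:det} also applies to graphs that are not bipartite. Let $H$
be a connected simple graph on $\{1,\dots,m\}$ with positive edge
weights~$\alpha_{ij}$, and put $\alpha_{ij}=0$ for nonadjacent pairs. Write
$d_i=\sum_{j\ne i}\alpha_{ij}$, and let $\tau_\alpha(H)$ be the sum, over the
spanning trees of~$H$, of the product of their edge weights.

\begin{corollary}
If $w_1,\dots,w_m$ are positive and $\alpha_{ij}\le\min(w_i,w_j)$ for all
$i\ne j$, then
\[
\tau_\alpha(H)\le\frac{(d_1+w_1)\cdots(d_m+w_m)}{m\,(w_1+\dots+w_m)},
\]
with equality if and only if $\alpha_{ij}=\min(w_i,w_j)$ for all $i\ne j$.
\end{corollary}

\begin{proof}
Relabel so that $w_1\ge\dots\ge w_m$, let $L$ be the weighted Laplacian of~$H$,
and set $S=L+w\one^\top$. Then $S_{ii}=d_i+w_i$, and
$S_{ij}=\min(w_i,w_j)-\alpha_{ij}$ for $i>j$. The weighted matrix-tree theorem
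states that $\adjug(L)=\tau_\alpha(H)\one\one^\top$, so
identity~\eqref{eq:rank-one} gives
$\det S=m(w_1+\dots+w_m)\tau_\alpha(H)>0$. Thus $S$ is admissible, and
Corollary~\ref{cor:det} applies.
\end{proof}

With unit edge weights and $w=\one$, this is the bound
$\tau(H)\le m^{-2}\prod_i(d_i+1)$ of Klee, Narayanan, and
Sauermann~\cite[Theorem~1.1]{KNS}. For the network on~$X$ described above, it
is the Ferrers bound.

\section*{Statement on AI use}
This note was produced by Claude, an AI system. Its proofs have not been
checked in a proof assistant.

\end{document}
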